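# Palettes determine uniform Turán densities in every uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all $r\ge3$ and $1\le j\le r-2$, the level-$j$ uniform Turán density of any family of $r$-graphs is the supremum of the densities of the finite palettes avoiding it. This was known only for $j=r-2$, and the case $j=1$ solves a problem of Lamaison. As an application, we solve the Lenz–Mubayi problem on factors in quasirandom $k$-graphs for every $k$. We also prove palette theorems for the cherry density and the codegree density of $3$-graphs.

## 1. Introduction

Throughout, $\mathcal F$ is a possibly infinite family of hypergraphs, each with at least one edge. Put $\mathcal I_q=\binom{[r]}q$ and $N=|\mathcal I_q|$. For $e=\{v_1<\dots<v_r\}$ and $I\subseteq[r]$, write $e_I=\{v_i:i\in I\}$. For a tuple $v$, write $v_I$ for its restriction to $I$.

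### 1.1 Uniform Turán densities

An $n$-vertex $r$-graph $H$ is *$(d,\eta,j)$-dense* if
$$|H\cap\mathcal K_r(G)|\ge d|\mathcal K_r(G)|-\eta n^r$$
for every $j$-graph $G$ on $V(H)$, where $\mathcal K_r(G)$ is the set of $r$-cliques of $G$. Let $\pi_j(\mathcal F)$ be the supremum of those $d$ for which arbitrarily large $\mathcal F$-free $(d,\eta,j)$-dense $r$-graphs exist for every $\eta>0$. The case $j=1$ is the uniform Turán density of Erdős and Sós [8]. The hierarchy is due to Reiher, Rödl and Schacht [19].

An *$(r,q)$-palette* is a set $P\subseteq C^{\mathcal I_q}$, where $C$ is a finite set of colours. Its density is $d(P)=|P|/|C|^N$. It *colours* $F$ if there are an order of $V(F)$ and a map $\chi:\binom{V(F)}q\to C$ with $(\chi(e_I))_{I\in\mathcal I_q}\in P$ for every edge $e$. It is *$\mathcal F$-free* if it colours no member of $\mathcal F$.

Lamaison [11] proved that palettes determine $\pi_1$ for $3$-graphs. Both recent solutions of the Erdős–Sós tetrahedron problem [2, 9] work with palettes. Lin, Sun, Wang and Zhou [16] extended Lamaison's theorem to the top level $j=r-2$.

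Lamaison [12, Section 8] posed the problem of proving the analogue for $\pi_1$ in every uniformity, with palettes that colour pairs. For $j\le r-3$, the best previous general result is the characterisation of zero density by Li and Liu [14]. We describe all values at all levels.

**Theorem 1.** *Let $r\ge3$, $1\le j\le r-2$ and $q=j+1$. For every family $\mathcal F$ of $r$-graphs,*
$$\pi_j(\mathcal F)=\sup\{d(P): P\text{ is an }\mathcal F\text{-free }(r,q)\text{-palette}\}.$$
*Moreover, if $\lambda_m$ is the largest density of such a palette with $m$ colours, then*
$$\lambda_m\le\pi_j(\mathcal F)\le\lambda_m+\tbinom N2/m .$$

Thus, for finite $\mathcal F$, an explicit finite search computes $\pi_j(\mathcal F)$ to any accuracy. The theorem also contains the characterisation in [14], since an $r$-graph is coloured by every nonempty palette exactly when it is coloured by a single tuple of $N$ distinct colours.

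### 1.2 The Lenz–Mubayi problem

An $n$-vertex $k$-graph is *$(p,\mu)$-dense* if, for all vertex sets $X_1,\dots,X_k$, at least $p\prod_i|X_i|-\mu n^k$ tuples in $\prod_iX_i$ form edges.

Let $\mathrm{FACTOR}_k$ be the set of $k$-graphs $F$ with the following property. For all $p,\alpha>0$ there is $\mu>0$ such that every large $(p,\mu)$-dense $k$-graph with $v(F)\mid n$ and minimum degree at least $\alpha n^{k-1}$ has an $F$-factor.

Lenz and Mubayi [13, Problem 2] asked for a characterisation of $\mathrm{FACTOR}_k$ and showed that it contains all linear $k$-graphs. Ding, Han, Sun, Wang and Zhou [5] solved the problem for $k=3$ and for $k$-partite $F$. We solve it in general.

**Theorem 2.** *Let $k\ge3$. A $k$-graph $F$ belongs to $\mathrm{FACTOR}_k$ if and only if there are an order of $V(F)$ and a non-decreasing map $c:V(F)\to\{0,\dots,k-1\}$ such that:*

1. *exactly one vertex $v^*$ has value $0$, and every edge containing $v^*$ receives all $k$ values;*
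2. *whenever two edges share at least two vertices, they have the same multiset of values, and each shared vertex has the same position in both.*

### 1.3 Cherry and codegree densities

The *cherry density* $\pi_\Lambda(\mathcal F)$ of a family of $3$-graphs [20] is defined like $\pi_j$, using the following condition on the host. For all $A,B\subseteq V(H)^2$, if there are $K$ triples $(x,y,z)$ with $(x,y)\in A$ and $(y,z)\in B$, then at least $dK-\eta n^3$ of them form edges.

For a $(3,2)$-palette $P\subseteq C^3$, let $\delta(P)$ be the least proportion of an axis-parallel line of $C^3$ that lies in $P$. Lamaison [11] introduced the right-hand side of the next identity. Lin, Ma and Zhou [15] proved, for a single $3$-graph, that it is at most the left-hand side and that the two sides vanish together.

**Theorem 3.** *For every family of $3$-graphs, $\pi_\Lambda(\mathcal F)=\sup\{\delta(P):P\text{ is }\mathcal F\text{-free}\}$.*

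Let $\mathrm{ex}_2(n,\mathcal F)$ be the largest minimum codegree of an $n$-vertex $\mathcal F$-free $3$-graph. The *codegree density* [18] is $\gamma(\mathcal F)=\limsup\mathrm{ex}_2(n,\mathcal F)/n$. The $3$-graphs with $\gamma=0$ were recently characterised [6, 10, 21]; see also [17]. We know of no earlier palette description of the positive values.

A *template* is a set $T\subseteq C^3\times D^3$ with $C,D$ finite. It colours $F$ if there are an order of $V(F)$, a $C$-colouring $c$ of the vertices and a $D$-colouring $\chi$ of the pairs such that
$$(c(u),c(v),c(w),\chi(uv),\chi(uw),\chi(vw))\in T\quad\text{for every edge }u<v<w.$$
Each of the three pairs owns three coordinates: its own colour and its two vertex colours. Let $\delta(T)$ be the least proportion of completions lying in $T$, over all ways of fixing the three coordinates of one pair.

**Theorem 4.** *For every family of $3$-graphs, $\gamma(\mathcal F)=\sup\{\delta(T):T\text{ is }\mathcal F\text{-free}\}$. For finite $\mathcal F$, an algorithm computes $\gamma(\mathcal F)$ to any prescribed accuracy.*

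### 1.4 Method

We start from the idea of Li and Liu [14]. They replace the host by a random hypergraph driven by independent labels, apply Ramsey's theorem to its distribution, and exchange adjacent vertices by a second-moment argument.

We apply this exchange argument to covariance kernels. It lets a single reference edge supply an energy increment for every edge containing a given $q$-set in a given position. This reduces the labels on $q$-sets to finitely many colours and moves the remaining randomness to $(q+1)$-sets, so we can induct on $q$. Theorems 3 and 4 need a further lemma to handle repeated colours.

Sampling colours is an idea from [11], and the use of Lebesgue density points comes from [7]. Related problems about removing low-order variables and repairing diagonals are studied in [4] and [1].

## 2. Limits and models

We use the Euclidean correspondence theorem of Elek and Szegedy, together with their lifting lemma.

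**Theorem** ([7]). *Let $\mathbf V$ be an ultraproduct of finite sets whose sizes tend to infinity, and give each $\mathbf V^s$ its Loeb measure. Given countably many measurable subsets of $\mathbf V^r$, there are symmetric measurable maps $\phi_s:\mathbf V^s\to[0,1]$, for $1\le s\le r$, with two properties.*

- *For each $M\ge r$, the variables $\zeta_S=\phi_{|S|}(v_S)$ on $\mathbf V^M$, where $S\subseteq[M]$ and $1\le|S|\le r$, are independent and uniform.*
- *Up to a null set, each given subset lies in the $\sigma$-algebra generated by the $\zeta_S$ with $S\subseteq[r]$.*

From now on, the $\zeta_S$ are independent uniform variables, indexed by the sets $S\subset\mathbb N$ with $1\le|S|\le r$.

**Lemma 5.** *Let $\Sigma$ be a finite set or $[0,1]$. Let $x_n:V_n^r\to\Sigma$, where $V_n$ is finite and $|V_n|\to\infty$. There is a Borel function $W$ such that the variables*
$$X_t=W\big((\zeta_{t(I)})_{\emptyset\ne I\subseteq[r]}\big),\qquad t:[r]\to\mathbb N\text{ injective},$$
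*have the following properties.*

*(a) For each $M$, the law of $(X_t)_{t:[r]\to[M]}$ is a limit point of the laws of $(x_n(v\circ t))_t$, where $v:[M]\to V_n$ is a uniformly random injection. In particular, for finite $\Sigma$, every value of positive probability is realised by some $n$ and $v$.*

*(b) Let $\mathcal A$ be a family of nonempty subsets of $[r]$, and let $\psi:\Sigma\to\mathbb R$ be continuous. Suppose that*
$$\mathbb E_{v\in V_n^r}\,\psi(x_n(v))\prod_{A\in\mathcal A}G_A(v_A)\ge-o(1)$$
*uniformly over all $G_A:V_n^A\to\{0,1\}$. Then almost surely*
$$\mathbb E\big[\psi(X_{(1,\dots,r)})\mid \zeta_S:S\subseteq A\text{ for some }A\in\mathcal A\big]\ge0 .$$

*Proof.* Apply the theorem to the $\sigma$-algebra generated by the ultralimit of the $x_n$. This gives $W$. Loeb integrals of ultralimits are ultralimits of finite averages, which gives (a).

For (b), it suffices to integrate over sets $\bigcap_AE_A$ with $E_A\in\sigma(\zeta_S:S\subseteq A)$, since these form a generating semialgebra. Each $E_A$ is a Loeb measurable subset of $\mathbf V^A$, so it differs by a null set from an ultraproduct of subsets of $V_n^A$. The hypothesis therefore makes the integral non-negative. ∎

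Let $\Sigma$ be finite. A *pattern* is a map $\binom Vr\to\Sigma$, where $V$ is a finite ordered set. A *weighted class* $(\mathcal H,w)$ consists of a set $\mathcal H$ of patterns, closed under restriction and order-isomorphism, and a weight $w:\Sigma\to[0,1]$.

A *$q$-model* on $[M]$ is a random pattern of the form
$$X_e=f_e\big((\xi_{e_I})_{I\in\mathcal I_q}\big).$$
Here the $\xi_S$, for $S\in\binom{[M]}q$, are independent and uniform in $[0,1]$, and the Borel functions $f_e$ may depend on $e$.

We may equally allow independent variables attached to sets of size *at least* $q$, with $X_e$ depending only on those attached to subsets of $e$. To see this, move each variable to the first $q$ elements of its set, and identify each resulting cube with $[0,1]$ as a measure space.

We say that $(\mathcal H,w)$ *has $q$-models of value $d$* if, for every $M\ge r$, some $q$-model on $[M]$ lies in $\mathcal H$ almost surely and has $\mathbb E\,w(X_e)\ge d$ for every $e$.

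**Lemma 6.** *Let $1\le j<r$. Suppose that for every $M$ there are patterns $y_n\in\mathcal H$ with vertex blocks $B_1<\dots<B_M$, of a common size tending to infinity, such that*
$$\mathbb E_{v\in B_{i_1}\times\dots\times B_{i_r}}\big(w(y_n(v))-d\big)\prod_{J\in\mathcal I_j}G_J(v_J)\ge-o(1)\tag{1}$$
*uniformly over all $i_1<\dots<i_r$ and all $\{0,1\}$-valued $G_J$. Then $(\mathcal H,w)$ has $(j+1)$-models of value $d$.*

*Proof.* Identify $B_i$ with $V_n\times\{i\}$. Define $x_n:V_n^r\to\Sigma^{\binom{[M]}r}$ by letting the coordinate $e=\{i_1<\dots<i_r\}$ of $x_n(u_1,\dots,u_r)$ be $y_n((u_1,i_1),\dots,(u_r,i_r))$.

Apply Lemma 5, and let $Y_e$ be the $e$-coordinate of $X_{(i_1,\dots,i_r)}$. By (a), $Y\in\mathcal H$ almost surely. By (b), $\mathbb E[w(Y_e)\mid\zeta_S:|S|\le j]\ge d$ almost surely. By Fubini, we can fix the $\zeta_S$ with $|S|\le j$ so that both properties persist. ∎

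## 3. Homogenising a model

Fix $1\le q<r$. For $I\in\mathcal I_q$, call two $r$-sets an *$I$-pair* if $e_I=e'_I=e\cap e'$. The next lemma is a Hilbert space form of the adjacent exchange lemma of [14].

**Lemma 7.** *For all $\delta>0$ and $L$ there is $M$ with the following property. Fix $I\in\mathcal I_q$. Assign a real Hilbert space to each $q$-subset of $[M]$. Assign to each $r$-set $e$ a vector $h_e$ of norm at most $1$ in the space of $e_I$. Then on some $L$-subset of $[M]$, the values $\langle h_e,h_{e'}\rangle$ over all $I$-pairs differ by at most $\delta$.*

*Proof.* Let $t$ be large, and assume $L\ge2r+2t$. Apply Ramsey's theorem once for each order type of a pair $(e,e')$ with $e_I=e'_I$. We get an $L$-set $V$ in which such pairs of the same order type have inner products within $1/t$ of each other.

Consider an order type of $I$-pairs in which $v\in e\setminus e'$ and $v'\in e'\setminus e$ are consecutive in $e\cup e'$. Place the vertices other than $v$ in $V$, leaving $t$ free positions immediately below $v'$ and $t$ immediately above. Putting $v$ in these positions gives sets $e_1,\dots,e_{2t}$. The pairs $(e_s,e')$ have one order type for $s\le t$, and the type with $v,v'$ exchanged for $s>t$.

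No $e_s$ contains $v'$, and all pairs $(e_s,e_{s'})$ with $s<s'$ have the same order type. Their inner products therefore lie in an interval $[c,c+1/t]$ with $|c|\le1$. Hence
$$\Big\|\frac1t\sum_{s\le t}h_{e_s}-\frac1t\sum_{s>t}h_{e_s}\Big\|^2\le\frac2t+2\Big(1-\frac1t\Big)\Big(c+\frac1t\Big)-2c\le\frac6t .$$
Taking the inner product with $h_{e'}$ shows that values for the two order types differ by at most $\sqrt{6/t}+2/t$.

Two order types of $I$-pairs differ only in how $e\setminus e'$ and $e'\setminus e$ interleave within the gaps of $e\cap e'$. They are thus joined by at most $r^2$ exchanges. Choose $t$ with $r^2(\sqrt{6/t}+2/t)\le\delta$. ∎

We regard a function $b:\binom Vr\to\mathbb R$ as a function on $V^r$ that vanishes off the strictly increasing tuples. Put
$$\|b\|_\square=\max_{G_J:V^J\to[0,1]}\Big|\mathbb E_{v\in V^r}\,b(v)\prod_{J\in\mathcal I_q}G_J(v_J)\Big| .$$

**Lemma 8.** *For all $\eta>0$ and $L$ there is $M$ with the following property. Let $g_e:[0,1]^{\mathcal I_q}\to[0,1]$ be Borel for each $e\in\binom{[M]}r$. Then there are*

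- *a set $V\subseteq[M]$ with $|V|\ge L$, and an integer $K$;*
- *for each $S\in\binom Vq$, a partition of $[0,1]$ into sets $\Omega_S^1,\dots,\Omega_S^K$ of measure $1/K$;*
- *a function $\bar g:[K]^{\mathcal I_q}\to[0,1]$,*

*such that the following holds. Choose $\xi_S^a\in\Omega_S^a$ uniformly and independently, and put $Z^{\mathbf a}(e)=g_e((\xi^{a_I}_{e_I})_I)$ for $\mathbf a\in[K]^{\mathcal I_q}$. Then*

*(i) $|\mathbb E Z^{\mathbf a}(e)-\bar g(\mathbf a)|\le\eta$ for all $\mathbf a$ and all $e\in\binom Vr$;*

*(ii) $\mathbb E_{\mathbf a}\mathbb E\,\|Z^{\mathbf a}-\bar g(\mathbf a)\|_\square\le\eta$, where $\mathbf a$ is uniform.*

*Proof.* Let $\delta>0$ be small.

**Step 1: covariances.** Suppose we have a set $V$ with partitions into $K$ equal parts. Let $\Pi_S$ denote conditional expectation onto the partition of $S$, acting in the coordinate belonging to $S$. Put
$$u_{e,I}=g_e-\Pi_{e_I}g_e,$$
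so that $|u_{e,I}|\le1$.

Let $u^{\mathbf a}_{e,I}(x,z)$ be the restriction of $u_{e,I}$ to the box $\prod_J\Omega^{a_J}_{e_J}$, which carries its uniform probability measure. Here $x$ is the coordinate $I$, and $z$ lists the others. For an $I$-pair, define
$$\rho_I(e,e')=\mathbb E_{\mathbf a}\mathbb E_{z,z'}\big(\mathbb E_x\,u^{\mathbf a}_{e,I}(x,z)\,u^{\mathbf a}_{e',I}(x,z')\big)^2 .$$
Expanding the square gives $\rho_I(e,e')=\langle h_e,h_{e'}\rangle$, where
$$h_e(\mathbf a,x,y)=\mathbb E_z\,u^{\mathbf a}_{e,I}(x,z)\,u^{\mathbf a}_{e,I}(y,z),\qquad x,y\in\Omega^{a_I}_{e_I}.$$
For fixed $I$, the vector $h_e$ has norm at most $1$ in an $L^2$ space depending only on $e_I$. So Lemma 7 applies.

**Step 2: making all covariances small.** Start with $V=[M]$ and $K=1$. In each round, use Lemma 7 to shrink $V$ so that, for each $I$, the values of $\rho_I$ differ by at most $\delta^2$. Stop if all values are at most $17\delta^2$. Otherwise there is an $I$ such that *every* $I$-pair has $\rho_I>16\delta^2$.

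In that case, choose $V'\subset V$ with $|V'|\ge|V|/(r+1)-2$ such that at least $r$ elements of $V$ lie before, after, and between any two elements of $V'$. For each $S\in\binom{V'}q$, fix a reference $r$-set $\hat e\subseteq V$ with $\hat e_I=S=\hat e\cap V'$. Then $(e,\hat e)$ is an $I$-pair for every $e\subseteq V'$ with $e_I=S$.

Let $T_e^{\mathbf a}$ be the integral operator with kernel $u^{\mathbf a}_{e,I}$, mapping functions of $z$ to functions of $x$. Its Hilbert–Schmidt norm is at most $1$, and
$$\rho_I(e,\hat e)=\mathbb E_{\mathbf a}\|(T^{\mathbf a}_e)^*T^{\mathbf a}_{\hat e}\|_{\rm HS}^2 .$$
The operator $T^{\mathbf a}_{\hat e}$ has at most $\delta^{-2}$ singular values above $\delta$. Since its kernel is bounded by $1$, the corresponding unit singular functions $\varphi(x)$ are bounded by $1/\delta$. Over all $\mathbf a$, this gives at most $K^N\delta^{-2}$ functions on each $\Omega_S^a$.

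Split each $\Omega_S^a$ into $R$ parts of equal measure, so that the refined operator $\Pi'_S$ satisfies $\|\varphi-\Pi_S'\varphi\|_2\le\delta^3$ for all these functions. This is possible with $R$ depending only on $K,\delta,N$. First form a bounded number $c$ of cells on which each $\varphi$ varies by at most $\delta^3/2$. Then cut into $R\gg c$ equal parts, all but at most $c$ of which lie inside a cell.

The singular value decomposition now gives
$$\|(1-\Pi'_S)T^{\mathbf a}_{\hat e}\|_{\rm op}\le\delta+\delta^{-2}\delta^3=2\delta .$$
Inserting $1=\Pi'_S+(1-\Pi'_S)$ between the two operators, we get
$$\|(T^{\mathbf a}_e)^*T^{\mathbf a}_{\hat e}\|_{\rm HS}\le\|\Pi'_Su^{\mathbf a}_{e,I}\|_2+2\delta .$$
Taking the $L^2$ norm over $\mathbf a$ gives $\|\Pi_S'u_{e,I}\|_2>2\delta$. By Pythagoras,
$$\|\Pi_S'g_e\|_2^2>\|\Pi_Sg_e\|_2^2+4\delta^2 .$$

Replace $V$ by $V'$ and $K$ by $KR$. The energy $\sum_J\|\Pi_{e_J}g_e\|_2^2\in[0,N]$ of every remaining $e$ has risen by at least $4\delta^2$. So the process stops after boundedly many rounds. The final $K$ is bounded in terms of $\delta$ and $N$, and the final $V$ is as large as we wish if $M$ is large.

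One more application of Ramsey's theorem makes the mean of $g_e$ on each box $\mathbf a$ lie within $\delta$ of a value $\bar g(\mathbf a)$ independent of $e$. This proves (i).

**Step 3: the cut norm.** List $\mathcal I_q$ as $I_1,\dots,I_N$. On the box $\mathbf a$ we have the telescoping identity
$$g_e-\mathbb EZ^{\mathbf a}(e)=\sum_{i=1}^N\Pi_{e_{I_1}}\cdots\Pi_{e_{I_{i-1}}}u_{e,I_i}.$$
Fix $i$ and put $I=I_i$. Let $b(e)\in[-1,1]$ be the $i$th summand evaluated at $(\xi^{a_J}_{e_J})_J$.

Write tuples in $V^r$ as $(s,t)$, with $s\in V^I$ and $t\in V^{[r]\setminus I}$. One application of Cauchy–Schwarz removes $G_I$ and doubles $t$ to $t,t'$. For fixed $t,t'$, every remaining test function omits a coordinate of $s$. Thus $q$ further applications give
$$\|b\|_\square^{2^{q+1}}\le\mathbb E_{t,t',s^0,s^1}\prod_{\omega\in\{0,1\}^I}b(s^\omega,t)\,b(s^\omega,t'),\tag{2}$$
where $s^\omega=(s_l^{\omega_l})_{l\in I}$.

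The proportion of terms in (2) whose $2r$ vertices are not all distinct is at most $2r^2/|V|$. Consider any other term in which all the tuples are increasing. Then $e=(s^0,t)$ and $e'=(s^0,t')$ form an $I$-pair, and no other $r$-set in the product contains $S=e\cap e'$. Integrating over $\xi_S^{a_I}$ first, we bound the expectation of this term by
$$\mathbb E\big|\mathbb E_{\xi^{a_I}_S}\,b(e)b(e')\big|\le\mathbb E_{z,z'}\big|\mathbb E_x\,u^{\mathbf a}_{e,I}(x,z)\,u^{\mathbf a}_{e',I}(x,z')\big| .$$
This inequality is Jensen's: $z$ and $z'$ are independent, and the operators defining $b$ only average some of their coordinates. The average of the right side over $\mathbf a$ is at most $\rho_I(e,e')^{1/2}\le5\delta$.

Summing over $i$, we conclude that
$$\mathbb E_{\mathbf a}\mathbb E\|Z^{\mathbf a}-\bar g(\mathbf a)\|_\square\le\delta+N\big(5\delta+2r^2/|V|\big)^{2^{-q-1}}.$$
This is at most $\eta$ when $\delta$ is small and $V$ is large. ∎

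## 4. From models to palettes

A *$q$-rule* is a map $P:C^{\mathcal I_q}\to\Sigma$ with $C$ finite. It turns a colouring $\chi:\binom Vq\to C$ into the pattern $e\mapsto P((\chi(e_I))_I)$. It is *admissible* for $\mathcal H$ if all these patterns lie in $\mathcal H$. Its *value* is the average of $w\circ P$.

**Theorem 9.** *Let $1\le q\le r$. If $(\mathcal H,w)$ has $q$-models of value $d$, then for every $\varepsilon>0$ it has an admissible $q$-rule of value at least $d-\varepsilon$.*

*Proof.* We use downward induction on $q$, for all alphabets and weighted classes at once. We may assume $d\ge0$ and $\varepsilon<1$.

If $q=r$, the $X_e$ are independent. For each $e$, choose a letter of weight at least $d$ that $X_e$ takes with positive probability. The resulting pattern has positive probability, so it lies in $\mathcal H$. By Ramsey's theorem and the finiteness of $\Sigma$, some letter of weight at least $d$ has all its constant patterns in $\mathcal H$. This gives a rule with one colour.

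Now let $q<r$. It suffices to find a rule of value at least $d-5\varepsilon$. Fix $m$ with $\binom N2/m\le\varepsilon$, so that all but an $\varepsilon$ fraction of the maps $\mathcal I_q\to[m]$ are injective.

**A class whose letters are rules.** Let $\Sigma'$ be the set of all maps $\sigma:[m]^{\mathcal I_q}\to\Sigma$, with weight
$$w'(\sigma)=m^{-N}\sum_{c\text{ injective}}w(\sigma(c)).$$
Let $\mathcal H'$ consist of the $\Sigma'$-patterns $y$ such that, for every $\chi:\binom Vq\to[m]$, the pattern $e\mapsto y(e)\big((\chi(e_I))_I\big)$ lies in $\mathcal H$. Then $(\mathcal H',w')$ is a weighted class. We claim that it has $(q+1)$-models of value $d-3\varepsilon$.

Let $0<\eta<\varepsilon$. Take a large $q$-model $(f_e)$ for $\mathcal H$ of value $d$, and apply Lemma 8 with error $\eta^2$ to $g_e=w\circ f_e$. Choose $\alpha:[m]\to[K]$ uniformly at random, and define
$$y(e)(c)=f_e\big((\xi_{e_I}^{\alpha(c_I)})_I\big).$$
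For each $\chi$, the law of $(\xi_S^{\alpha(\chi(S))})_S$ is absolutely continuous. Hence $y\in\mathcal H'$ almost surely.

We have $w'(y(e))=m^{-N}\sum_{c\text{ injective}}Z^{\alpha\circ c}(e)$. Put
$$p=m^{-N}\sum_{c\text{ injective}}\bar g(\alpha\circ c),\qquad \Delta=\|w'\circ y-p\|_\square .$$
For injective $c$, the tuple $\alpha\circ c$ is uniform. So Lemma 8 gives $\mathbb Ep\ge d-2\varepsilon$ and $\mathbb E\Delta\le\eta^2$. Some outcome with $y\in\mathcal H'$ therefore has $p-\Delta/\eta\ge d-3\varepsilon$. For this outcome, $p\ge d-3\varepsilon$ and $\Delta\le4\eta$.

Let $\eta\to0$ and $|V|\to\infty$, keeping $m$ fixed. Split $V$ into any fixed number of equal intervals, discarding the remainder. The indicators of these intervals can be absorbed into the test functions. Thus (1) holds for $(\mathcal H',w')$ with $j=q$ and with $d-3\varepsilon$ in place of $d$. Lemma 6 proves the claim.

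By induction, $\mathcal H'$ has an admissible rule $P':D^{\mathcal I_{q+1}}\to\Sigma'$ of value at least $d-4\varepsilon$.

**Removing the colours on $(q+1)$-sets.** Choose a map $\phi:[m]^{q+1}\to D$ uniformly at random. For $b\in[m]^{\mathcal I_q}$ and $J\in\mathcal I_{q+1}$, let $b^J$ list the entries $b_I$ with $I\subset J$, in lexicographic order of $I$. Define a $q$-rule with colour set $[m]^2$ by
$$P(b,c)=P'\big((\phi(b^J))_J\big)(c),\qquad b,c\in[m]^{\mathcal I_q}.$$

This rule is admissible for every $\phi$. Indeed, given a colouring $(\beta,\chi)$ of the $q$-sets, $\beta$ and $\phi$ induce a $D$-colouring of the $(q+1)$-sets. The rule $P'$ turns that colouring into a pattern in $\mathcal H'$, and $\chi$ turns this into a pattern in $\mathcal H$.

If $b$ is injective, the lists $b^J$ are distinct, so the $\phi(b^J)$ are independent and uniform. The expected value of $P$ is therefore at least $d-5\varepsilon$. ∎

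### Proof of Theorem 1

**Lower bound.** Let $P$ be an $\mathcal F$-free palette. Colour the $q$-subsets of $[n]$ uniformly and independently, and let $H$ consist of the $r$-sets whose colour tuple lies in $P$. Then $H$ is $\mathcal F$-free.

For a fixed $j$-graph $G$, the variable $|H\cap\mathcal K_r(G)|$ has mean $d(P)|\mathcal K_r(G)|$. It changes by at most $n^{r-q}$ when one colour changes. By the bounded differences inequality, it falls $\eta n^r$ below its mean with probability at most $\exp(-2\eta^2n^q)$. There are at most $2^{n^j}$ choices of $G$, so $\pi_j(\mathcal F)\ge d(P)$.

**Upper bound.** Let $0<d<\pi_j(\mathcal F)$ and $\varepsilon>0$. Take $\Sigma=\{0,1\}$, let $w$ be the identity, and let $\mathcal H$ be the class of ordered $\mathcal F$-free $r$-graphs. Take a sequence of $\mathcal F$-free $(d,o(1),j)$-dense $r$-graphs whose orders $n$ tend to infinity. We verify (1) with $d-2\varepsilon$ in place of $d$.

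If $j\ge2$, take any $M$ disjoint blocks of size $\lfloor n/M\rfloor$. The supports of the functions $G_J$ together form a $j$-graph. Its $r$-cliques are exactly the transversals selected in (1), because any two vertices of a clique lie in different blocks. So (1) holds.

If $j=1$, we may assume $M\ge r^2/\varepsilon$. For any fixed $\delta>0$, the weak hypergraph regularity lemma [3] and Ramsey's theorem give $M$ disjoint blocks of equal size $\Omega(n)$ with the following property: every $r$-tuple of blocks is $\delta$-regular, and all their densities lie in one interval $[p,p+\varepsilon]$. The union of the blocks has edge density at least $d-o(1)$. At most an $\varepsilon/2$ fraction of its $r$-subsets meet some block twice. Hence $p\ge d-2\varepsilon$ for large $n$. Letting $\delta\to0$ slowly gives (1).

Lemma 6 and Theorem 9 now give an admissible $q$-rule of value at least $d-3\varepsilon$. The preimage of $1$ is an $\mathcal F$-free palette whose density is that value.

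**The bound for $m$ colours.** Pull an $\mathcal F$-free palette $P$ back along a uniformly random map $[m]\to C$. The result is $\mathcal F$-free, and its expected density is at least $d(P)-\binom N2/m$. ∎

## 5. Proof of Theorem 2

Define $\mathrm{COVER}_k$ like $\mathrm{FACTOR}_k$, but without the divisibility condition and with the conclusion that every vertex lies in a copy of $F$. Ding, Han, Sun, Wang and Zhou [5] proved that $\mathrm{FACTOR}_k=\mathrm{COVER}_k$. We characterise the latter.

Let $\mathcal T$ consist of $(0,1,\dots,k-1)$ and all non-decreasing sequences in $[k-1]^k$. When vertices carry values $c$, the *type* $c(e)$ of a $k$-set is its sorted sequence of values.

**Necessity.** On $\{0\}\cup[n]$, put $c(0)=0$, and let $c$ take the values $1,\dots,k-1$ on consecutive, nearly equal intervals of $[n]$. Colour the pairs uniformly and independently from $\mathcal T\times\binom{[k]}2$. Declare $e$ an edge if $c(e)\in\mathcal T$ and each pair $e_I$ has colour $(c(e),I)$.

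Every $k$-set with type in $\mathcal T$ is an edge with the same probability $p=p(k)>0$. By bounded differences, each of the $2^{O(n)}$ density conditions fails with probability $e^{-\Omega(n^2)}$. Each degree falls below half its mean with probability $e^{-\Omega(n)}$. So there is $\alpha=\alpha(k)>0$ such that, for every $\mu>0$ and all large $n$, some outcome is $(p,\mu)$-dense with minimum degree at least $\alpha(n+1)^{k-1}$.

If $F\in\mathrm{COVER}_k$, some copy of $F$ contains the vertex $0$. The order and values it inherits satisfy condition 1. They also satisfy condition 2, because the colour of a pair records the type of every edge through it and its positions in that edge.

**Sufficiency.** Suppose that $F$ satisfies conditions 1 and 2 but $F\notin\mathrm{COVER}_k$. Then for some $p,\alpha>0$ there are growing $(p,o(1))$-dense $k$-graphs $H_n$, each with a vertex $o_n$ of degree at least $\alpha\,v(H_n)^{k-1}$ that lies in no copy of $F$. Apply Lemma 5, in uniformity $k$, on $V_n=V(H_n)\setminus\{o_n\}$ to
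$$x_n(v_1,\dots,v_k)=\big(\mathbf 1[v_1v_2\cdots v_k\in H_n],\ \mathbf 1[o_nv_2\cdots v_k\in H_n]\big).$$

Write the limit as $X_t=(A_t,B_t)$. Given its $k$ singleton variables, $A_t$ has conditional mean at least $p$ almost surely. Since $\mathbb EB_t\ge\alpha$, the conditional mean of $B_t$ is at least $\alpha/2$ on a set $\Gamma\subseteq[0,1]^k$ of positive measure.

Use $\{0,\dots,k-1\}\times[M]$ as the index set. For $\tau\in\mathcal T$ and $s=\{s_1<\dots<s_k\}\subseteq[M]$, put $t=((\tau_i,s_i))_{i\le k}$. Call $(\tau,s)$ *present* if either $\tau_1>0$ and $A_t=1$, or $\tau_1=0$ and $B_t=1$. Almost surely,
$$\text{no increasing }\iota:V(F)\to[M]\text{ makes }(c(e),\iota(e))\text{ present for all }e\in F.\tag{3}$$
Otherwise, Lemma 5(a) would realise the indices $(c(v),\iota(v))$ by distinct vertices of some $V_n$. Replacing the image of $v^*$ by $o_n$ would then give a copy of $F$ through $o_n$.

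By Jensen's inequality in each coordinate, with probability at least $|\Gamma|^{M^k}$ all tuples $(\zeta_{\{(0,s_1)\}},\dots,\zeta_{\{(k-1,s_k)\}})$ lie in $\Gamma$. We can therefore fix the singleton variables so that (3) still holds almost surely and each $(\tau,s)$ is present with probability at least $\beta=\min(p,\alpha/2)$. Its presence now depends only on variables $\zeta_T$ for which $|T|\ge2$ and $T$ projects injectively into $s$.

List $\mathcal T$ as $\tau^1,\dots,\tau^\ell$, and put $r=k\ell$. Split each $E\in\binom{[M]}r$ into consecutive $k$-sets $E^1<\dots<E^\ell$. Let $Y_E$ indicate that every $(\tau^i,E^i)$ is present. Attaching each $\zeta_T$ to the projection of $T$ shows that $Y$ is a $2$-model. The $\ell$ events defining $Y_E$ are independent, so $\mathbb EY_E\ge\beta^\ell$.

Form an ordered $r$-graph $F^+$ by extending each edge of $F$ of type $\tau^i$ with $(i-1)k$ private vertices below $V(F)$ and $(\ell-i)k$ private vertices above it. By (3), $Y$ almost surely has no order-preserving copy of $F^+$. As $M$ was arbitrary, Theorem 9 gives a $2$-rule $P$ of positive value that never generates such a copy.

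Choose $\mathbf a$ with $P(\mathbf a)=1$. By condition 2, each pair has the same positions in all edges of $F^+$ containing it. We may therefore give $E_I$ the colour $a_I$, for all $E\in F^+$ and all $I$, and colour the other pairs arbitrarily. The generated pattern contains $F^+$, a contradiction. ∎

This proof uses only the positivity of the value in Theorem 9, for which the embedding theorem of [14] could also be used.

## 6. Cherry and codegree densities

The parameters $\delta(P)$ and $\delta(T)$ constrain lines on which the two fixed colours are equal. In a measurable limit these lines form a null set, so the limit says nothing about them directly. The next lemma supplies the missing values.

### 6.1 Filling the diagonal

**Lemma 10.** *Let $\Sigma$ be finite and $R:[0,1]^3\to\Sigma$ Borel. Suppose we are given finitely many constraints $(\ell,\psi)$, with $\ell\in[3]$ and $\psi:\Sigma\to[0,1]$. For each of them, suppose that $\psi\circ R$ has integral at least $d$ on almost every line in direction $\ell$. Then for every $\varepsilon>0$ there are an integer $m$ and a $\Sigma$-valued map $Q$ on the non-constant triples of $[m]^3$ such that:*

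*(a) For every $n$ and $c\in[m]^n$, a positive measure set of $x\in[0,1]^n$ satisfies $R(x_s,x_t,x_u)=Q(c_s,c_t,c_u)$ whenever $s<t<u$ and $(c_s,c_t,c_u)$ is non-constant.*

*(b) For every constraint $(\ell,\psi)$, the sum of $\psi\circ Q$ over the non-constant triples of any line in direction $\ell$ is at least $(d-\varepsilon)m$.*

*Proof.* Put
$$\tau(x,a,z)=\big(R(z,x,a),\,R(x,z,a),\,R(x,a,z)\big)\in\Sigma^3 .$$
Call a set *thick at $a$* if it has positive upper Lebesgue density at $a$. If a finite union is thick at $a$, so is one of its members.

**Step 1: a weak limit as $x\to a$.** Let $\mathcal M$ be the space of measurable maps from $[0,1]$ to probability vectors on $\Sigma^3$, with the weak $L^2$ topology. It is compact and metrisable. Let $\nu_{x,a}\in\mathcal M$ send $z$ to the point mass at $\tau(x,a,z)$.

Fix nested finite Borel partitions of $\mathcal M$ with mesh tending to $0$. For $a\in(0,1)$, choose at each stage the first cell $O$, inside the previously chosen cell, for which $\{x:\nu_{x,a}\in O\}$ is thick at $a$. The closures of these cells shrink to a point $\nu_a$. For every neighbourhood $O$ of $\nu_a$, the set $\{x:\nu_{x,a}\in O\}$ is thick at $a$.

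The map $a\mapsto\nu_a$ is Borel, so we may take $\nu_a(z)$ jointly measurable in $(a,z)$. For almost every $a$, each constraint satisfies
$$\int\sum_{\sigma\in\Sigma^3}\nu_a(z)(\sigma)\,\psi(\sigma_\ell)\,dz\ge d,\tag{4}$$
because this is a closed condition that $\nu_{x,a}$ satisfies for almost every $x$.

**Step 2: simultaneous realisation.** Fix $a$ and $\sigma^1,\dots,\sigma^k\in\Sigma^3$. We claim that, for almost every $\mathbf z\in[0,1]^k$ with $\prod_i\nu_a(z_i)(\sigma^i)>0$, the set
$$E(\mathbf z)=\{x:\tau(x,a,z_i)=\sigma^i\text{ for all }i\}$$
is thick at $a$.

Let $B$ be the set of exceptions, and suppose it has positive measure. The functional
$$\Phi(\mu)=\int_B\prod_i\mu(z_i)(\sigma^i)\,d\mathbf z$$
is continuous on $\mathcal M$, as one sees by approximating $B$ by finite unions of boxes. Since $\Phi(\nu_a)>0$, we have $\Phi(\nu_{x,a})>\Phi(\nu_a)/2$ on a set thick at $a$. But the average of $\Phi(\nu_{x,a})$ over $|x-a|<h$ equals
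$$\int_B\frac{|E(\mathbf z)\cap(a-h,a+h)|}{2h}\,d\mathbf z ,$$
which tends to $0$ as $h\to0$ by dominated convergence. This contradiction proves the claim.

**Step 3: choosing $Q$.** Choose $a_1,\dots,a_m\in[0,1]$ uniformly and independently. Given these, choose $\sigma_{ij}$ with law $\nu_{a_i}(a_j)$, independently for all $i\ne j$. For distinct $i,j,k$, put
$$Q(i,j,k)=R(a_i,a_j,a_k),\qquad\big(Q(j,i,i),Q(i,j,i),Q(i,i,j)\big)=\sigma_{ij}.$$

Fix a constraint and a line in its direction. Condition on the one or two points $a_i$ indexing the fixed coordinates of the line. At least $m-2$ terms of the sum in (b) are then independent with mean at least $d$, by the hypothesis or by (4). By Hoeffding's inequality and a union bound, (b) holds with positive probability for large $m$. Fix a value of $Q$ that satisfies (b) and has positive probability.

**Step 4: proof of (a).** Give the entries of a sequence $(x_1,\dots,x_s,a_1,\dots,a_m)$ the colours $(c_1,\dots,c_s,1,\dots,m)$. Call the sequence *good* if:

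1. on any three entries of distinct colours, taken in any order, $R$ agrees with $Q$;
2. $\tau(y,y',z)=\sigma_{ij}$ whenever $y$ precedes $y'$, both have colour $i$, and $z$ has colour $j\ne i$;
3. $\nu_y(z)(\sigma_{ij})>0$ whenever $y,z$ have colours $i\ne j$.

We show by induction on $s$ that the good sequences have positive measure. For $s=0$ this follows from the choice of $Q$.

Let $i=c_{s+1}$. We insert a new entry $x$ of colour $i$ directly after $x_s$. By Fubini and the Lebesgue density theorem, for almost every good sequence, the set of $x$ that can *replace* $a_i$ and keep it good has density $1$ at $a_i$. Every such $x$ satisfies all the new conditions that do not involve $a_i$.

The conditions involving both $x$ and $a_i$ are $\tau(x,a_i,z)=\sigma_{ij}$, for the entries $z$ of colour $j\ne i$. By condition 3 and Step 2, for almost every good sequence these hold on a set thick at $a_i$. The two sets of $x$ intersect in positive measure, which completes the induction.

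Conditions 1 and 2 with $s=n$ give (a). ∎

### 6.2 Proof of Theorem 3

**Lower bound.** Generate $H$ from a random colouring of the pairs and an $\mathcal F$-free palette $P$. Fix a vertex $y$ and the colours of the pairs containing it. The events $xyz\in H$, for different pairs $xz$, are then independent, each with probability at least $\delta(P)$.

By Hoeffding's inequality and a union bound, with high probability the following holds for all $y$ and all vertex sets $U,U'$: at least $\delta(P)|U||U'|-\eta n^2$ pairs $(x,z)\in U\times U'$ satisfy $xyz\in H$. Summing over $y$ gives $\pi_\Lambda(\mathcal F)\ge\delta(P)$.

**Upper bound.** Let $0<d<\pi_\Lambda(\mathcal F)$. Apply Lemma 5 to a witnessing sequence, with $\mathcal A$ consisting of any two of the three pairs. Given $M$, fix typical values of the singleton variables. For $e\in\binom{[M]}3$, let $g_e$ be the conditional probability that $e$ is an edge, given its three pair variables.

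Almost every axis-parallel line integral of $g_e$ is at least $d$. For each copy on $[M]$ of a member $F$ of $\mathcal F$, the product $\prod_{e\in F}g_e$ vanishes almost surely.

Apply Lemma 8 with $r=3$ and $q=2$. By (i), every line average of $\bar g:[K]^3\to[0,1]$ is at least $d-\eta$. For an ordered $F\in\mathcal F$ on $[f]$, write $\chi(e)=(\chi(uv),\chi(uw),\chi(vw))$ for an edge $u<v<w$, and put
$$t(F,\bar g)=\mathbb E_\chi\prod_{e\in F}\bar g(\chi(e)),$$
where $\chi$ colours the pairs uniformly and independently.

For every $\chi$ and every increasing $v\in V^f$, absolute continuity gives $\prod_{e\in F}Z^{\chi(e)}(v_e)=0$ almost surely. Average over $v\in V^f$ with the factor $\prod_i\mathbf 1[v_i<v_{i+1}]$, and replace the terms $Z^{\chi(e)}$ by $\bar g(\chi(e))$ one at a time. Every other factor involves at most two vertices of $e$, so each replacement costs at most $\|Z^{\chi(e)}-\bar g(\chi(e))\|_\square$. Averaging over $\chi$ and using (ii), we get
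$$\binom{|V|}f|V|^{-f}\,t(F,\bar g)\le|F|\,\eta .$$

We thus obtain functions $\bar g_n$ with line averages at least $d-o(1)$ and with $t(F,\bar g_n)\to0$ for every ordered $F\in\mathcal F$. By duplicating colours, we may assume that their numbers of colours tend to infinity. Apply Lemma 5 to the $\bar g_n$, and put
$$g=\mathbb E\big[X_{(1,2,3)}\mid\zeta_{\{1\}},\zeta_{\{2\}},\zeta_{\{3\}}\big].$$

By Lemma 5(b), with $\mathcal A$ consisting of two singletons, almost all line integrals of $g$ are at least $d$. Now use the pairs of $V(F)$ as indices. The index triples $(uv,uw,vw)$ of distinct edges share at most one index. The corresponding variables are therefore conditionally independent given the singleton variables, and Lemma 5(a) gives
$$t(F,g)=\mathbb E\prod_{uvw\in F}X_{(uv,uw,vw)}=0 .$$

Apply Lemma 10 to $R=\mathbf 1[g>0]$, with the identity as a constraint in each direction. Then $P=Q^{-1}(1)$ has $\delta(P)\ge d-\varepsilon$. Suppose that $P$ colours some $F\in\mathcal F$. List the pairs of $V(F)$ lexicographically, so that $uv<uw<vw$ for every edge $u<v<w$. Lemma 10(a) then gives $t(F,g)>0$, a contradiction. ∎

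### 6.3 Proof of Theorem 4

**Lower bound.** Generate $H$ from an $\mathcal F$-free template $T$ and random colours on the vertices and pairs. Given the colours of $u$, $v$ and $uv$, the events $uvw\in H$ are independent over $w$, each with probability at least $\delta(T)$. Hoeffding's inequality and a union bound give $\gamma(\mathcal F)\ge\delta(T)$.

**Upper bound.** Let $0<d<\gamma(\mathcal F)$, and apply Lemma 5 to a witnessing sequence. Let $A_0\subseteq[0,1]^6$ be the set of values of the three singleton and three pair variables for which the conditional edge probability is positive. Let $A$ be the set of Lebesgue density points of $A_0$. By Lemma 5(b), for almost every way of fixing the three coordinates of one pair, the section of $A$ has measure at least $d$.

No ordered $F\in\mathcal F$ admits real labels on its vertices and pairs that put all its edges in $A$. If it did, perturbing the labels independently and uniformly in tiny intervals would put all edges in $A_0$ with positive probability. Then $F$ would appear in the limit with positive probability, contrary to Lemma 5(a).

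Fix a large $k$. Identify $[0,1]$, as a measure space, with the set of vectors $x=(x_0,\dots,x_k)\in[0,1)^{k+1}$. With addition modulo $1$, define
$$R(x,y,z)=\{(a,b,c)\in[k]^3:(x_0,\,y_0,\,z_0,\,x_a+y_a,\,x_b+z_b,\,y_c+z_c)\in A\}.$$
This map takes values in the finite set of subsets of $[k]^3$.

Fix $a\in[k]$. For fixed $x,y$ and $b\ne c$, the triple $(z_0,x_b+z_b,y_c+z_c)$ is uniform when $z$ is. So, for almost every $(x,y)$, the expected proportion of pairs $(b,c)$ with $(a,b,c)\in R(x,y,z)$ is at least $d(1-1/k)$. This gives $k$ constraints in direction $3$. Fixing $b$ or $c$ instead gives $k$ constraints in direction $2$ or $1$, respectively.

Apply Lemma 10, and put
$$T=\{(\mathbf i,\mathbf s)\in[m]^3\times[k]^3:\mathbf i\text{ is non-constant and }\mathbf s\in Q(\mathbf i)\}.$$
By Lemma 10(b), $\delta(T)\ge d(1-1/k)-\varepsilon$.

Suppose that $T$ colours some $F\in\mathcal F$, with pair colouring $\chi$. By Lemma 10(a), we can choose vectors $x^v$, for $v\in V(F)$, on which $R$ agrees with $Q$ along every edge. Label each vertex $v$ by $x^v_0$, and each pair $uv$ by $x^u_{\chi(uv)}+x^v_{\chi(uv)}$. This puts every edge in $A$, a contradiction. So $T$ is $\mathcal F$-free, and the identity follows.

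**Computability.** For finite $\mathcal F$, enumerating the $\mathcal F$-free templates gives computable lower bounds with supremum $\gamma(\mathcal F)$.

For upper bounds, sample $n$ vertices from a much larger $\mathcal F$-free host with nearly extremal codegree. Hoeffding's inequality and a union bound over the pairs give
$$\gamma(\mathcal F)\le\frac{\mathrm{ex}_2(n,\mathcal F)}{n-2}+\sqrt{\frac{\ln n}{n-2}}\qquad(n\ge3).$$
These computable bounds have upper limit $\gamma(\mathcal F)$, so they converge to it. Run both enumerations until a lower and an upper bound are within the required accuracy. ∎

## References

1. T. Austin and T. Tao, Testability and repair of hereditary hypergraph properties, *Random Structures Algorithms* 36 (2010).
2. M. Bucić, The uniform Turán density of the tetrahedron, arXiv:2609.11802.
3. F. R. K. Chung, Regularity lemmas for hypergraphs and quasi-randomness, *Random Structures Algorithms* 2 (1991).
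4. L. N. Coregliano and H. Towsner, On the equivalence of quasirandomness and exchangeable representations independent from lower-order variables, preprint (2024).
5. L. Ding, J. Han, S. Sun, G. Wang and W. Zhou, $F$-factors in quasi-random hypergraphs, arXiv:2108.10731.
6. L. Ding, A. Lamaison, H. Liu, S. Wang and H. Yang, On 3-graphs with vanishing codegree Turán density, *J. Lond. Math. Soc.* 112 (2025).
7. G. Elek and B. Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, *Adv. Math.* 231 (2012); arXiv:0810.4062.
8. P. Erdős and V. T. Sós, On Ramsey–Turán type theorems for hypergraphs, *Combinatorica* 2 (1982).
9. B. Kielak, D. Král', A. Lamaison, H. Liu, X. Shu and Z. Wu, Solution of uniform Turán's Tetrahedron Problem, arXiv:2609.08336.
10. D. King, S. Piga, M. Sales and B. Schülke, Characterizing 3-graphs with degenerate codegree Turán density, arXiv:2610.36273.
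11. A. Lamaison, Palettes determine uniform Turán density, arXiv:2408.09643.
12. A. Lamaison, Uniform Turán density beyond 3-graphs, arXiv:2508.20696.
13. J. Lenz and D. Mubayi, Perfect packings in quasirandom hypergraphs I, *J. Combin. Theory Ser. B* 119 (2016); arXiv:1402.0884.
14. H. Li and X. Liu, Hypergraphs with zero uniform Turán density at intermediate levels, arXiv:2611.06964.
15. H. Lin, J. Ma and W. Zhou, Vanishing uniform Turán densities: characterization and jumps, arXiv:2610.28574.
16. H. Lin, G. Sun, G. Wang and W. Zhou, Uniform Turán densities of $k$-uniform hypergraphs, arXiv:2605.15105.
17. H. Lin and W. Zhou, Vanishing $\ell$-degree Turán densities: characterization and complexity, arXiv:2612.03830.
18. D. Mubayi and Y. Zhao, Co-degree density of hypergraphs, *J. Combin. Theory Ser. A* 114 (2007).
19. C. Reiher, V. Rödl and M. Schacht, On a generalisation of Mantel's theorem to uniformly dense hypergraphs, *Int. Math. Res. Not.* 2018, 4899–4941.
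20. C. Reiher, V. Rödl and M. Schacht, Some remarks on $\pi_\wedge$, in *Connections in Discrete Mathematics*, Cambridge Univ. Press, 2018, 214–239.
21. J. Yang, X. Fang and Y. Chen, Any $k$-graph with zero $\ell$-degree Turán density is layered, arXiv:2608.18542.
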